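\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
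\DeclareMathOperator{\tr}{tr}

\title[Geometries on real tori]{Holomorphic geometric structures on real tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact complex manifold which is homotopy equivalent to a real torus, and carries a holomorphic Cartan geometry, is a complex torus. The model is arbitrary and the geometry need not be flat. For locally homogeneous structures this was conjectured by Dumitrescu and McKay. They conjectured the same for holomorphic rigid geometric structures. We show that this fails in every complex dimension at least three, and we find all of the exceptions: a complex homotopy torus carries such a structure if and only if it is a smooth family of complex tori over an abelian variety. Both results rest on a fibration theorem, which we prove for all homotopy nilmanifolds.
\end{abstract}

\maketitle
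\tableofcontents

\section{Introduction}

Dumitrescu and McKay \cite{DM} close their study of geometric structures on complex tori with a conjecture about real tori. Suppose that a compact complex manifold \(M\) is homeomorphic to a torus. They predict, first, that \(M\) is a complex torus if it has a holomorphic locally homogeneous structure, and second, that the same holds if it has any holomorphic rigid geometric structure in the sense of Gromov. We prove the first prediction, for curved geometries as well as flat ones. We disprove the second, and find all of the complex structures for which it fails.

The question arises because real tori have nonstandard complex structures. We recall the construction of Blanchard \cite{Blanchard} and Sommese \cite{Sommese}. Take an ample line bundle \(L\) on an elliptic curve \(B\), with two holomorphic sections \(s_0,s_1\) that have no common zero. The sections
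\[
(\alpha s_0-\bar\beta s_1,\ \beta s_0+\bar\alpha s_1), \qquad \alpha,\beta\in\mathbb{Z}[i],
\]
of \(L\oplus L\) form a lattice in every fiber, since the matrix of a nonzero quaternion is invertible. The quotient of \(L\oplus L\) by these sections is a complex threefold diffeomorphic to a torus. Its canonical bundle is the pullback of \(L^{-2}\), so it is not a complex torus. Catanese \cite{Catanese} studies generalizations of this construction.

No classification of complex structures on real tori is known. A homotopy torus is a complex torus if it is K\"ahler, or if it is a complex surface. Catanese, Oguiso and Peternell \cite{COP} ask whether a trivial canonical bundle suffices, and prove that it does for threefolds with a nonconstant meromorphic function. Wang, Yau and Zheng \cite{WYZ} classify the complex structures compatible with a flat Riemannian metric. Benoist \cite{Benoist} studies flat affine structures on real tori. Once the manifold is known to be a complex torus, Biswas and Dumitrescu \cite{BD} prove translation invariance of Cartan geometries with linear algebraic model. Below we assume nothing about metrics, meromorphic functions or the model.

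Our proof has two halves. Building on work of Gromov \cite{Gromov}, Dumitrescu \cite{Dumitrescu} showed that the local symmetries of a holomorphic rigid geometric structure are generically transitive on the fibers of the algebraic reduction. We apply this idea to a frame bundle of \(M\), in place of \(M\). When the fundamental group is nilpotent, the resulting symmetries form a nilpotent Lie algebra and are complete on the universal cover. Their flows then contain enough deck transformations to make \(M\) a smooth fibration over an abelian variety.

In the second half we show that a Cartan geometry prevents the fibers from varying. The tool is slope stability for a Gauduchon metric, which Biswas, Dumitrescu and McKay \cite{BDM} used for Cartan geometries on simply connected manifolds of algebraic dimension zero.

\section{Notation and main results}\label{section:notation}

Throughout, \(M\) is a compact connected complex manifold of complex dimension \(n\), with universal cover \(\tilde M\) and deck group \(\Lambda\). We call \(M\) a \emph{homotopy torus} if \(\tilde M\) is contractible and \(\Lambda\) is abelian, and a \emph{homotopy nilmanifold} if \(\tilde M\) is contractible and \(\Lambda\) is nilpotent. In either case, every subgroup of \(\Lambda\) is a cocompact lattice in a unique connected and simply connected nilpotent real Lie group, its \emph{Malcev completion} \cite[chapter II]{Raghunathan}. The Malcev completion of \(\Lambda\) has dimension \(2n\).

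A \emph{model} \((\fg,H)\) consists of a finite dimensional complex Lie algebra \(\fg\), a complex Lie group \(H\) whose Lie algebra \(\fh\) is a subalgebra of \(\fg\), and a holomorphic action \(\Ad\) of \(H\) on \(\fg\) by automorphisms. This action must extend the adjoint action on \(\fh\) and have differential \(\ad\). A \emph{holomorphic Cartan geometry} with this model \cite{Sharpe} is a holomorphic principal \(H\)-bundle \(P\to M\) with an \(H\)-equivariant holomorphic \(1\)-form \(\omega\colon TP\to\fg\), which is an isomorphism on each tangent space and is the Maurer--Cartan form on each fiber. Its \emph{curvature} \(\kappa=d\omega+\frac12[\omega,\omega]\) vanishes on vertical vectors. For a complex homogeneous space \((X,G)\), an \((X,G)\)-structure is a Cartan geometry with \(\kappa=0\), where \(H\) is the stabilizer of a point of \(X\). Holomorphic affine connections, projective connections and Riemannian metrics, and holomorphic conformal structures for \(n\ge3\), all give Cartan geometries.

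Let \(R^r(M)\) be the bundle of \(r\)-jets at \(0\) of local biholomorphisms \(\C^n\to M\). Its structure group \(D^r\) is connected and linear algebraic. A \emph{holomorphic geometric structure} \cite{Gromov,DG} is a \(D^r\)-equivariant holomorphic map \(\phi\colon R^r(M)\to\Sigma\) to a quasiprojective variety with an algebraic action of \(D^r\). It has \emph{affine type} if \(\Sigma\) is affine. Its \(s\)-jet is again a geometric structure \(\phi^{(s)}\), of order \(r+s\). The structure is \emph{rigid} if, for some \(s\), the kernel of \(D^{r+s}\to D^{r+s-1}\) acts freely on the image of \(\phi^{(s)}\); the same then holds for all larger \(s\). A \emph{Killing field} is a local holomorphic vector field whose lift to \(R^r(M)\) preserves \(\phi\).

Our main theorem is:

\begin{theorem}\label{theorem:cartan}
A homotopy torus which admits a holomorphic Cartan geometry is biholomorphic to a complex torus. In particular, this holds if it admits a holomorphic \((X,G)\)-structure, for any complex homogeneous space \((X,G)\), or a holomorphic affine connection.
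\end{theorem}

For rigid geometric structures the answer is different.

\begin{theorem}\label{theorem:rigid}
A homotopy torus admits a holomorphic rigid geometric structure if and only if it has a holomorphic submersion onto an abelian variety (possibly a point) whose fibers are complex tori. For every \(n\ge3\), some complex structure on the real \(2n\)-torus admits a holomorphic rigid geometric structure of affine type and is not a complex torus.
\end{theorem}

The fibration exists in greater generality.

\begin{theorem}\label{theorem:nil}
Suppose that a homotopy nilmanifold \(M\) carries a holomorphic rigid geometric structure \(\phi\). Then the algebraic reduction of \(M\) is a holomorphic submersion \(f\colon M\to B\) onto an abelian variety. The action of the kernel of \(f_*\colon\Lambda\to\pi_1(B)\) on \(\tilde M\) extends to an action of its Malcev completion by biholomorphisms preserving \(\phi\). This action is simply transitive on every fiber of \(\tilde M\to\tilde B\).
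\end{theorem}

So every fiber of \(f\) is a nilmanifold with a left invariant complex structure. If \(M\) has no nonconstant meromorphic functions, then \(M\) is itself such a nilmanifold and \(\phi\) is left invariant.

\section{Framings}\label{section:framings}

We first put both kinds of geometry into a common form. Take a holomorphic principal bundle \(P\to M\) whose structure group \(H\) is connected and linear algebraic. Pick a smooth projective compactification \(\bar H\) of \(H\) to which left translations extend, and let \(\bar P=P\times_H\bar H\). This compact complex manifold contains \(P\) as a Zariski open subset. Since \(\bar H\) is rational, \(\pi_1(\bar P)=\Lambda\). Let \(\cK\) be the field of meromorphic functions on \(\bar P\), and let \(\tilde P\) be the pullback of \(P\) to \(\tilde M\).

A \emph{framing} is a list \(e_1,\dots,e_m\) of meromorphic vector fields on \(\bar P\) which form a basis of the tangent space at the generic point. A \emph{symmetry} is a holomorphic vector field on an open subset of \(P\) or \(\tilde P\) which commutes with every \(e_i\) and annihilates every function in \(\cK\). The framing is \emph{extendable} if every germ of a symmetry, at a point of \(\tilde P\) near which the \(e_i\) are a holomorphic basis, extends to an \(H\)-invariant holomorphic vector field on \(\tilde P\). The extension is then a symmetry, by the identity theorem.

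\begin{lemma}\label{lemma:cartan.framing}
A holomorphic Cartan geometry on \(M\) induces, on a finite unramified cover of \(M\), a holomorphic Cartan geometry in which \(H\) is connected and linear algebraic and acts algebraically on \(\fg\). For such a geometry, the vector fields \(\omega^{-1}(a_i)\), for a basis \(a_i\) of \(\fg\), form an extendable framing. If \(\eta\) is a symmetry and \(u=\omega(\eta)\), then
\begin{equation}\label{equation:killing}
du+[\omega,u]+\iota_\eta\kappa=0.
\end{equation}
\end{lemma}

\begin{proof}
Let \(\hat H\) be the Zariski closure of \(\Ad H\) in the automorphism group of \(\fg\). It preserves \(\fh\), so the pairs \((-\ad a,a)\), for \(a\in\fh\), form an \(\hat H\)-invariant ideal of \(\hat\fh\ltimes\fg\). Let \(\hat\fg\) be the quotient. Then \((\hat\fg,\hat H)\) is a model. The natural map \(j\colon\fg\to\hat\fg\) is \(H\)-equivariant, agrees with \(\ad\) on \(\fh\), and identifies \(\fg/\fh\) with \(\hat\fg/\hat\fh\). Hence the form \(\Ad(h)^{-1}j\omega+h^{-1}dh\) on \(P\times\hat H\) descends to a Cartan geometry on \(P\times_H\hat H\). Any connected component of this bundle is a principal bundle, for the identity component of \(\hat H\), over a finite cover of \(M\).

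Now suppose that \(H\) is as in the statement. In a local trivialization of \(P\) we have \(\omega=\Ad(h)^{-1}\omega_0+h^{-1}dh\), with \(\omega_0\) a holomorphic form on the base. This is algebraic in \(h\), so the fields \(\omega^{-1}(a_i)\) are meromorphic on \(\bar P\).

A symmetry preserves \(\omega\), and Cartan's formula gives \eqref{equation:killing}. Applied to vertical vectors, this equation says that \(u\) is locally \(H\)-equivariant. So \(u\) is a local section of \(P\times_H\fg\), and \eqref{equation:killing} says that it is parallel for a certain holomorphic connection. A parallel germ extends over any convex coordinate ball containing its base point: transport it along segments and use the identity theorem. It therefore extends along every path, and so to all of \(\tilde M\). This extension argument is due to Amores \cite{Amores}.
\end{proof}

\begin{lemma}\label{lemma:rigid.framing}
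If \(\phi\) is a holomorphic rigid geometric structure on \(M\), then some \(P=R^k(M)\) has an extendable framing whose symmetries are lifts of Killing fields of \(\phi\).
\end{lemma}

\begin{proof}
Replace \(\phi\) by one of its jets, so that it has order \(k+1\ge2\) and the vector group \(U=\ker(D^{k+1}\to D^k)\) acts freely on its image. Replace \(\Sigma\) by the Zariski closure of that image. Then \(\Sigma\) is irreducible and \(U\) acts freely on a dense open subset. By Rosenlicht's cross section theorem for connected solvable groups \cite[theorem 10]{Rosenlicht}, there is a \(U\)-equivariant rational map \(\nu\colon\Sigma\dashrightarrow U\). The equation \(\nu\circ\phi=1\) defines a section \(\sigma\) of \(R^{k+1}(M)\to P=R^k(M)\) over a dense open set. In local coordinates \(\phi(x,h)=h^{-1}\phi(x,1)\) is algebraic in \(h\), so the components of \(\sigma\) are meromorphic on \(\bar P\).

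A \((k+1)\)-frame above \(p\in P\) identifies \(T_pP\) with the space of \(k\)-jets at \(0\) of vector fields on \(\C^n\): push a vector field forward to \(M\) and lift it to \(P\). This identification determines the \((k+1)\)-frame. So \(\sigma\) gives a framing.

The dual coframing, truncated to \((k-1)\)-jets, is the canonical \(1\)-form of \(R^k(M)\). A local vector field preserving the canonical form is the lift of a local vector field on \(M\) \cite{Kobayashi,GS}. Hence a symmetry is the lift of a local vector field \(\xi\) on \(M\), and the lift of \(\xi\) to \(R^{k+1}(M)\) is tangent to the image of \(\sigma\). Take a generic \(p\). For every rational function \(F\) on \(\Sigma\) which is regular at \(\phi(\sigma(p))\), the function \(F\circ\phi\circ\sigma\) belongs to \(\cK\), so the symmetry annihilates it. Thus \(\xi\) preserves \(\phi\) along the image of \(\sigma\), and by equivariance \(\xi\) is a Killing field.

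By the theorem of Amores and Gromov \cite{Amores,Gromov,DG}, every local Killing field of an analytic rigid geometric structure on a connected and simply connected manifold extends globally. Extend \(\xi\) to \(\tilde M\) and lift it to \(\tilde P\).
\end{proof}

\section{The symmetry algebra}\label{section:symmetry}

In this section and the next, \(M\) is a homotopy nilmanifold with an extendable framing. Let \(\fs\) be the complex Lie algebra of symmetries defined on all of \(\tilde P\). The group \(\Lambda\) acts on \(\fs\) by \(\rho(\lambda)\eta=\lambda_*\eta\).

Take an algebraic reduction of \(\bar P\) \cite{Ueno}. This is a modification \(P'\to\bar P\), with \(P'\) smooth, together with a holomorphic surjection \(\pi\colon P'\to Z\) with connected fibers onto a projective manifold, such that \(\cK=\pi^*\C(Z)\). Let \(P^\circ\subset P\) be a dense Zariski open subset of \(\bar P\) over which \(P'\to\bar P\) is an isomorphism, \(\pi\) is a submersion, and the \(e_i\) are a holomorphic basis. Let \(\tilde P^\circ\) be its preimage in \(\tilde P\).

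The first lemma is a form of the theorem of Gromov and Dumitrescu \cite[section 2]{Dumitrescu}.

\begin{lemma}\label{lemma:transitive}
At each point \(p\in\tilde P^\circ\), evaluation is an isomorphism from \(\fs\) to \(\ker d\pi_p\).
\end{lemma}

\begin{proof}
The local sections of the bundle \(\ker d\pi\) on \(P^\circ\) are the vector fields which annihilate \(\cK\). Since \(e_i\cK\subset\cK\), the formula \(\nabla_{e_i}\eta=[e_i,\eta]\) defines a connection on this bundle. Write \([e_i,e_j]=\sum c_{ij}^ke_k\). The \(c_{ij}^k\) lie in \(\cK\), so \([[e_i,e_j],\eta]=\sum c_{ij}^k[e_k,\eta]\). By the Jacobi identity, \(\nabla\) is flat. Its local parallel sections are the local symmetries, and these extend uniquely to \(\tilde P\).
\end{proof}

\begin{lemma}\label{lemma:nilpotent}
The Lie algebra \(\fs\) is nilpotent.
\end{lemma}

\begin{proof}
Let \(A\subset\GL(\fs)\) be the Zariski closure of \(\rho(\Lambda)\), a nilpotent group. Let \(I\) be the variety of injective linear maps \(\fs\to\C^m\). Define \(\psi\colon\tilde P^\circ\to I\) by letting \(\psi(p)\xi\) be the list of components of \(\xi(p)\) in the basis \(e_i\). Because the elements of \(\fs\) are \(H\)-invariant, \(\psi\) is meromorphic on the pullback of \(\bar P\) to \(\tilde M\). Because they commute with the \(e_i\),
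\[
\psi(\lambda p)=\psi(p)\circ\rho(\lambda)^{-1},\qquad d\psi(\eta)=\psi\circ\ad\eta \qquad(\lambda\in\Lambda,\ \eta\in\fs).
\]
The group \(A\) acts freely on \(I\) by composition. The quotient \(I/A\) is an algebraic homogeneous space of \(\GL(m,\C)\), so it is quasiprojective. The composition of \(\psi\) with \(I\to I/A\) descends to a meromorphic map on \(\bar P\). Its coordinates lie in \(\cK\), so every \(\eta\in\fs\) annihilates them. Therefore \(\psi(p)\circ\ad\eta\) is tangent to the \(A\)-orbit of \(\psi(p)\), which means that \(\ad\eta\) lies in the Lie algebra of \(A\). So \(\ad\fs\) is nilpotent, and hence so is \(\fs\).
\end{proof}

The elements of \(\fs\) project to vector fields on \(\tilde M\), forming a nilpotent Lie algebra \(\bar\fs\). Let \(S\) be the simply connected Lie group whose right invariant vector fields form \(\bar\fs\). We do not yet know that \(S\) acts on \(\tilde M\).

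Let \(Z^\circ\subset Z\) be a dense Zariski open set over which \(\pi\) is a submersion, and hence a smooth fiber bundle. Let \(Q\) be a fiber of \(\pi\) over \(Z^\circ\) which meets \(P^\circ\). Let \(\Lambda_1\) be the image of \(\pi_1(Q)\) in \(\pi_1(P')=\Lambda\). Since \(\pi_1(\pi^{-1}Z^\circ)\) maps onto \(\Lambda\), the subgroup \(\Lambda_1\) is normal, and \(\pi_1(Z^\circ)\) maps onto \(\Lambda/\Lambda_1\).

\begin{lemma}\label{lemma:inner}
Each \(\lambda\in\Lambda_1\) agrees, on some nonempty open subset of \(\tilde M\), with the time one flow of a time dependent vector field \(\eta(t)\in\bar\fs\). In particular, \(\lambda\) acts on \(\bar\fs\) as \(\Ad(s)\) for some \(s\in S\).
\end{lemma}

\begin{proof}
Since \(Q\cap P^\circ\) is the complement of a proper analytic subset of \(Q\), we can represent \(\lambda\) by a smooth loop in \(Q\cap P^\circ\). Lift it to a path \(p(t)\) in \(\tilde P^\circ\), from \(p\) to \(\lambda p\). By lemma~\ref{lemma:transitive}, the velocity at time \(t\) is the value of a unique \(\eta(t)\in\fs\). The flow of \(\eta(t)\) is defined near \(p\) up to time one, preserves the framing, and takes \(p\) to \(\lambda p\). Two local diffeomorphisms which preserve a framing and agree at \(p\) agree near \(p\). Now project to \(\tilde M\), and let \(s=s(1)\), where \(\dot ss^{-1}=\eta(t)\) and \(s(0)=1\).
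\end{proof}

\section{The algebraic reduction}\label{section:reduction}

Let \(B\) be the Albanese variety of \(Z\), let \(b\) be its dimension, and let \(V\) be its universal covering vector space. Meromorphic maps from complex manifolds to complex tori are holomorphic, and are constant on rational varieties. So \(P'\to Z\to B\) descends to a holomorphic map \(f\colon M\to B\). The fields of \(\bar\fs\) are tangent to the fibers of its lift \(\tilde f\colon\tilde M\to V\). Since \(\pi\) has connected fibers, \(f_*\colon\Lambda\to\pi_1(B)\) is onto. Let \(\Lambda_0\) be its kernel, which contains \(\Lambda_1\).

\begin{lemma}\label{lemma:index}
The map \(f\) is onto, and \(\Lambda_1\) has finite index in \(\Lambda_0\).
\end{lemma}

\begin{proof}
The nilmanifold with fundamental group \(\Lambda\) is a fiber bundle over a torus, with compact fiber \(F\), whose projection induces \(f_*\). Hence the proper map \(\tilde M/\Lambda_0\to V\) is properly homotopy equivalent to the projection \(F\times V\to V\). So it is nonzero on the compactly supported cohomology \(H^{2b}_c(V,\R)\). A proper map which is not onto misses an open set, and so is zero on this group. Thus \(f\) is onto.

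Let \(\Gamma\) be the quotient of \(\Lambda/\Lambda_1\) by its torsion subgroup, which is finite. The kernel of \(\pi_1(Z^\circ)\to\pi_1(Z)\) is normally generated by small loops around the divisors \(D\subset Z\setminus Z^\circ\). Take a component of \(\pi^{-1}D\) which maps onto \(D\), and a small disk transverse to it at a general point. The boundary of this disk is contractible in \(P'\), and maps to a positive power of the loop around \(D\). So that loop is trivial in \(\Gamma\). Hence \(\Lambda\to\Gamma\) factors through \(\pi_1(Z)\).

We now use an observation of Campana \cite{Campana}. The map \(Z\to B\) is a surjective morphism of projective varieties, so it is onto on rational homology. Thus \(\pi_1(Z)\to\pi_1(B)\) is an isomorphism on \(H_1(\cdot,\Q)\) and is onto on \(H_2(\cdot,\Q)\). By Stallings's theorem \cite[theorem 7.3]{Stallings}, it is then an isomorphism on the successive quotients of the lower central series, tensored with \(\Q\). So every torsion-free nilpotent quotient of \(\pi_1(Z)\) is abelian, and is therefore a quotient of \(\pi_1(B)\). Consequently \(\Lambda_0\) maps trivially to \(\Gamma\), and \(\Lambda_0/\Lambda_1\) is finite.
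\end{proof}

\begin{lemma}\label{lemma:complete}
The vector fields in \(\bar\fs\) are complete. They generate a faithful action of \(S\) on \(\tilde M\), and \(\Lambda_1\subset S\) as groups of transformations.
\end{lemma}

\begin{proof}
Let \(0=\fz_0\subset\fz_1\subset\dots\) be the upper central series of \(\bar\fs\), and let \(S_j\subset S\) be the associated simply connected subgroups. Suppose that the fields in \(\fz_j\) are complete, so that \(S_j\) acts on \(\tilde M\) \cite{Palais}. Take \(\xi\in\fz_{j+1}\). By lemma~\ref{lemma:inner}, \(\lambda_*\xi-\xi\in\fz_j\) for all \(\lambda\in\Lambda_1\). Pick a smooth function \(\chi\) whose \(\Lambda_1\)-translates form a locally finite partition of unity on \(\tilde M\), and let
\[
\xi'=\sum_{\lambda\in\Lambda_1}(\chi\circ\lambda^{-1})\,\lambda_*\xi.
\]
The value of \(\xi'\) at \(y\) is that of \(\xi+a(y)\), for a smooth map \(a\colon\tilde M\to\fz_j\). The field \(\xi'\) descends to \(\tilde M/\Lambda_1\) and is tangent to the fibers of \(\tilde M/\Lambda_1\to V\). These are compact by lemma~\ref{lemma:index}, so \(\xi'\) is complete.

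Let \(y(t)\), \(t\in\R\), be a trajectory of \(\xi'\). Solve \(\dot hh^{-1}=\xi+a(y(t))\) in \(S\), with \(h(0)=1\), and put \(g(t)=\exp(t\xi)h(t)^{-1}\). Reducing modulo \(S_j\) shows that \(g(t)\in S_j\). Moreover
\[
\dot gg^{-1}+\Ad(g)\bigl(\xi+a(y(t))\bigr)=\xi.
\]
So \(g(t)y(t)\) is a trajectory of \(\xi\) through \(y(0)\), defined for all \(t\). By induction on \(j\), all of \(\bar\fs\) is complete and \(S\) acts.

For faithfulness we follow Conner and Raymond \cite{CR}. The kernel \(\Delta\) of the action is discrete, and so lies in the center of \(S\), a vector group. The quotient of the real span of \(\Delta\) by \(\Delta\) is a compact torus \(C\), which acts faithfully on \(\tilde M\) and is normalized by \(\Lambda\). Let \(\Phi\) be the fixed set of the group of elements of \(C\) of order at most two. By Smith theory \cite[chapter III]{Bredon}, \(\Phi\) is a nonempty closed submanifold with the mod \(2\) homology of a point. It is \(\Lambda\)-invariant, so \(\Phi/\Lambda\) is a closed manifold with the mod \(2\) homology of \(M\). Hence \(\Phi=\tilde M\). So \(C\) has no element of order two, and \(\Delta\) is trivial.

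Finally, by lemma~\ref{lemma:inner}, each \(\lambda\in\Lambda_1\) agrees with an element of \(S\) on an open set, and therefore everywhere.
\end{proof}

\begin{proposition}\label{proposition:fibration}
Let \(M\) be a homotopy nilmanifold with an extendable framing. Then \(f\colon M\to B\) is a submersion and is the algebraic reduction of \(M\). The group \(\Lambda_0\) lies in \(S\), and its Malcev completion \(N\subset S\) acts simply transitively on every fiber of \(\tilde f\).
\end{proposition}

\begin{proof}
The group \(\Lambda_1\) is discrete in \(S\), since it acts properly. Let \(\fn\subset\bar\fs\) be the real span of \(\log\Lambda_1\). Then \(N=\exp\fn\) is the Malcev completion of \(\Lambda_1\). It has real dimension \(2n-2b\) and is normalized by \(\Lambda\). It acts properly, because its cocompact lattice \(\Lambda_1\) does, and freely, because it has no nontrivial compact subgroup.

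The orbits of \(N\) lie in the fibers of \(\tilde f\). On the dense set where \(\tilde f\) is a submersion, dimensions show that the tangent space of the orbit is \(\ker d\tilde f\), a complex subspace. By continuity the tangent spaces of the orbits are complex everywhere. They form the image of a holomorphic bundle map \(\tilde M\times(\fn\otimes\C)\to T\tilde M\) of constant rank, so the orbits form a holomorphic foliation. Thus \(\tilde M/N\) is a contractible complex manifold of dimension \(b\), and \(\tilde f\) induces a holomorphic map \(\tilde g\colon\tilde M/N\to V\).

The group \(\Lambda/\Lambda_1\) acts properly and cocompactly on \(\tilde M/N\). Take a torsion-free subgroup of finite index. It acts freely, and maps isomorphically onto a lattice in \(V\). Dividing by it, we obtain a holomorphic homotopy equivalence \(g\colon M'\to B'\) from a compact complex manifold to an abelian variety. This map has degree one, so is bimeromorphic. The zero divisor of its Jacobian is therefore mapped into codimension at least two. Since \(g\) is injective on homology, this divisor is homologous to zero. Its pullback to a projective modification of \(M'\) is effective and homologous to zero, so is zero. Hence \(g\) and \(\tilde g\) are biholomorphisms. This proves that \(\tilde f\) is a submersion whose fibers are the orbits of \(N\). Meromorphic functions on \(M\) pull back to elements of \(\cK\), so are constant on these orbits. Thus \(f\) is the algebraic reduction.

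It remains to see that \(\Lambda_0\subset N\). Take \(\lambda\in\Lambda_0\) and \(r>0\) with \(\lambda^r\in\Lambda_1\). Let \(\nu\in N\) be the unique \(r\)-th root of \(\lambda^r\) in \(N\). Conjugation by \(\lambda\) fixes \(\lambda^r\), so it fixes \(\nu\), and \(c=\lambda\nu^{-1}\) has finite order. Since \(\Lambda\) is nilpotent, \(\lambda\) acts unipotently on \(\fn\), as does \(\nu\). So \(c\) acts on \(\fn\) unipotently and with finite order, which means trivially. Thus \(c\) commutes with \(N\). It preserves each orbit, so it acts there as a right translation of \(N\) of finite order. Hence \(c\) is the identity.
\end{proof}

\begin{proof}[Proof of theorem~\ref{theorem:nil}]
Apply proposition~\ref{proposition:fibration} to the framing of lemma~\ref{lemma:rigid.framing}. The group \(S\) is generated by Killing fields, so it preserves \(\phi\).
\end{proof}

\section{Families of tori}\label{section:families}

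A \emph{torus family} is a holomorphic submersion \(f\colon M\to B\), from a homotopy torus onto an abelian variety, whose fibers are complex tori. If \(M\) is a homotopy torus in proposition~\ref{proposition:fibration}, then \(\Lambda\) centralizes \(\Lambda_0\), and hence \(N\). So the commutative group \(N/\Lambda_0\) acts on \(M\) by biholomorphisms, simply transitively on each fiber. Thus \(f\) is a torus family.

Take any torus family, with base of dimension \(b\) and fibers of dimension \(d\). The translation fields of the fibers form a holomorphic vector bundle \(W\) on \(B\), and \(\ker df=f^*W\). Because \(\pi_2(B)=0\), the fundamental group of each fiber is \(\Lambda_0=\ker f_*\), and because \(\Lambda\) is abelian there is no monodromy. So \(\Lambda_0\) is a group of holomorphic sections of \(W\), forming a lattice in every fiber. Let \(\ft\subset H^0(B,W)\) be its complex span. We also view the elements of \(\ft\) as vertical vector fields on \(M\). The real torus \(T=(\Lambda_0\otimes\R)/\Lambda_0\) acts on \(M\) by biholomorphisms, simply transitively on each fiber. When \(f\) comes from proposition~\ref{proposition:fibration}, we have \(T=N/\Lambda_0\), and so
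\begin{equation}\label{equation:t}
\ft\subset\bar\fs.
\end{equation}

Choose a splitting \(\Lambda=\Lambda_0\oplus\Lambda_B\) and let \(Y=\tilde M/\Lambda_B\). Then \(Y\to B\) is a holomorphic torsor under \(W\), that is, an affine bundle modelled on \(W\), and \(M=Y/\Lambda_0\). By GAGA, the bundle \(W\), its sections and the torsor \(Y\) are algebraic.

\begin{lemma}\label{lemma:trivial}
If \(W\) is trivial, then \(M\) is a complex torus.
\end{lemma}

\begin{proof}
Here \(Y\) is a principal \(\C^d\)-bundle. Since \(H^1(B,\C)\to H^1(B,\cO)\) is onto, \(Y\) is a quotient of \(\C^b\times\C^d\) by translations. The sections in \(\Lambda_0\) are constant, so they also act by translations.
\end{proof}

\begin{proposition}\label{proposition:existence}
The total space of any torus family admits a holomorphic rigid geometric structure. If \(\det W\) is ample, it admits one of affine type.
\end{proposition}

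\begin{proof}
The sets of pairs \((z,[\xi])\in B\times\mathbb{P}(\ft)\) for which the \(j\)-jet of \(\xi\) vanishes at \(z\) are closed, decrease with \(j\), and have empty intersection. So there is a \(k\ge2\) such that no nonzero \(\xi\in\ft\) has vanishing \((k-1)\)-jet at any point.

Let \(J_B\) be the variety of \(k\)-jets at \(0\) of submersions \(\C^n\to B\). Let \(J_Y\) be the variety of \(k\)-jets of maps \(\C^n\to Y\) which project to submersions. Then \(J_Y\to J_B\) is a torsor under the algebraic vector bundle whose fiber at \(\sigma\) consists of the \(k\)-jets of sections of \(\sigma^*W\). By the choice of \(k\), the jets of the sections \(\xi\circ\sigma\), for \(\xi\in\ft\), form a trivial subbundle with fiber \(\ft\). So \(\Sigma=J_Y/\ft\) is an algebraic affine bundle over \(J_B\), and is quasiprojective. The group \(D^k\) acts algebraically on \(\Sigma\). The quotient map \(R^k(Y)\subset J_Y\to\Sigma\) is \(\Lambda_0\)-invariant, so it descends to a geometric structure \(\phi\colon R^k(M)\to\Sigma\).

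Suppose that \(g\in\ker(D^k\to D^{k-1})\) fixes the image of some \(u\in R^k(Y)\). Then \(u\circ g\) is the translate of \(u\) by some \(\xi\in\ft\). Since \(u\) and \(u\circ g\) have the same \((k-1)\)-jet, the \((k-1)\)-jet of \(\xi\) vanishes at a point. So \(\xi=0\), and then \(g=1\). Hence \(\phi\) is rigid.

The image \(\Sigma^\circ=R^k(Y)/\ft\) of \(\phi\) is Zariski open in \(\Sigma\). The morphism \(\Sigma^\circ\to B\) is a composition of open immersions and affine morphisms. So if \(\det W\) is ample, its pullback to \(\Sigma^\circ\) is ample. On the other hand, \(\det TY\) is the pullback of \(\det W\), so the determinant of a frame gives a \(\ft\)-invariant trivialization of the pullback of \(\det W\) to \(R^k(Y)\). The trivial line bundle on \(\Sigma^\circ\) is therefore ample, which means that \(\Sigma^\circ\) is quasi-affine. So \(\Sigma^\circ\) embeds equivariantly in an affine variety.
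\end{proof}

\begin{example}\label{example:sommese}
The Blanchard--Sommese threefold of the introduction is a torus family with \(W=L\oplus L\). Its product with a complex torus of dimension \(n-3\) is a torus family with \(W=L\oplus L\oplus\cO^{n-3}\), so \(\det W\) is ample. These manifolds are diffeomorphic to tori, are not complex tori, and carry holomorphic rigid geometric structures of affine type.
\end{example}

\begin{proof}[Proof of theorem~\ref{theorem:rigid}]
A rigid geometric structure gives a torus family, by lemma~\ref{lemma:rigid.framing} and proposition~\ref{proposition:fibration}. Proposition~\ref{proposition:existence} is the converse, and example~\ref{example:sommese} gives the last statement.
\end{proof}

We can now answer the question of Catanese, Oguiso and Peternell, in all dimensions, for manifolds with a rigid geometric structure.

\begin{corollary}
A homotopy torus of nonnegative Kodaira dimension which admits a holomorphic rigid geometric structure is a complex torus.
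\end{corollary}

\begin{proof}
The anticanonical bundle \(f^*\det W\) is globally generated, and some power of its dual has a nonzero section. So each of its nonzero sections vanishes nowhere. Any \(d\) generically independent elements of \(\ft\) then trivialize \(W\). Apply lemma~\ref{lemma:trivial}.
\end{proof}

\section{Bundles with holomorphic connections}\label{section:bundles}

Fix a torus family \(f\colon M\to B\) with \(b,d\ge1\). Recall that a Gauduchon metric on \(M\) defines degrees, slopes and semistability of torsion-free coherent sheaves. Nonzero effective divisors have positive degree, and Harder--Narasimhan filtrations exist \cite{Bruasse}. We need a metric adapted to the family; it will be strongly Gauduchon in the sense of Popovici \cite{Popovici}.

\begin{lemma}\label{lemma:gauduchon}
There is a Gauduchon metric on \(M\) for which every line bundle with a holomorphic connection has degree zero.
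\end{lemma}

\begin{proof}
Up to homotopy, \(f\) is the projection of a product of tori onto a factor. So there is a closed real \(2d\)-form \(\theta\) on \(M\) with positive integral on the fibers. After averaging over \(T\), it restricts to a positive volume form on each fiber. Let \(\beta\) be the pullback of a K\"ahler form on \(B\), and let \(\gamma\) be a \(T\)-invariant Hermitian form on \(M\). Put
\[
\Phi=\beta^b\wedge\gamma^{d-1},\qquad\Psi=\beta^{b-1}\wedge\theta.
\]
Both forms are closed; for \(\Phi\) this is because \(\gamma\) is closed on each fiber. For a \((1,0)\)-covector \(\alpha\ne0\) we have \(i\alpha\wedge\bar\alpha\wedge\Phi\ge0\), with equality only when \(\alpha\) vanishes on the fiber. In that case \(i\alpha\wedge\bar\alpha\wedge\Psi>0\). By compactness, for large \(C\) the closed real form \(\Theta=C\Phi+\Psi\) has positive \((n-1,n-1)\)-part. This part is the \((n-1)\)-th power of a Hermitian form \cite{Michelsohn}, and it is \(\partial\bar\partial\)-closed because \(d\Theta=0\). For the resulting Gauduchon metric, \(\deg L=c_1(L)\cdot[\Theta]\).

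It suffices now to show that \(c_1(L)=0\) in real cohomology when \(L\) has a holomorphic connection. The curvature represents \(c_1(L)\) by a closed holomorphic \(2\)-form \(\Omega\), which we average over \(T\). Since its class is real, \(\operatorname{Im}\Omega=d\sigma\) for a \(T\)-invariant real \(1\)-form \(\sigma\). If \(\xi\) is an infinitesimal generator of \(T\), then \(\iota_\xi\Omega\) is a closed holomorphic \(1\)-form with imaginary part \(-d(\sigma(\xi))\). So \(\sigma(\xi)\) is pluriharmonic, hence constant, and \(\iota_\xi\Omega=0\). Therefore \(\Omega=f^*\Omega_0\) for a holomorphic \(2\)-form \(\Omega_0\) on \(B\). Since \(f^*\) is injective on cohomology, \(\Omega_0\) has real cohomology class. By the Hodge decomposition on \(B\), it vanishes.
\end{proof}

We use this metric from now on. The next lemma adapts an argument from \cite[section 4]{BDM}.

\begin{lemma}\label{lemma:semistable}
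Every vector bundle \(E\) on \(M\) with a holomorphic connection is semistable of degree zero.
\end{lemma}

\begin{proof}
By lemma~\ref{lemma:gauduchon}, \(\deg E=0\). Let \(F\) be the first term of the Harder--Narasimhan filtration, so that \(\Hom(F,E/F)=0\). The second fundamental form of \(F\) is a morphism \(TM\otimes F\to E/F\). It vanishes on each global vector field, and so on \(\ker df\), which \(\ft\) generates. It then factors through \(f^*TB\otimes F\), and vanishes because \(TB\) is trivial. So the connection preserves \(F\). A coherent sheaf with a holomorphic connection is locally free, and lemma~\ref{lemma:gauduchon} gives \(\deg F=0\). Hence \(F=E\).
\end{proof}

Call a vector bundle \emph{neutral} if it is isomorphic to \(E_1/E_2\), where \(E_2\subset E_1\) are subbundles of degree zero in a bundle with a holomorphic connection. By lemma~\ref{lemma:semistable}, neutral bundles are semistable of degree zero. From the definition, direct sums, duals and tensor products of neutral bundles are neutral, as are their subbundles and quotient bundles of degree zero. The image of a morphism of constant rank between neutral bundles has degree both \(\ge0\) and \(\le0\). So the image and kernel are neutral. In particular, direct summands of neutral bundles are neutral.

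Next we separate off the trivial part of \(W\). Each section of \(W^*\) pairs with each element of \(\ft\) to give a constant, and \(\ft\) generates \(W\). So a nonzero section of \(W^*\) vanishes nowhere, and a basis of \(H^0(B,W^*)\) gives a surjection \(W\to\cO^r\), which is split by elements of \(\ft\). Thus
\[
W=W_1\oplus\cO^r,\qquad H^0(B,W_1^*)=0,
\]
where \(W_1\) is generated by the subspace \(\ft_1\subset\ft\) annihilated by \(H^0(B,W^*)\). Let \(\cW=f^*W_1\subset TM\). Then \(H^0(M,\cW^*)=0\). The bundle \(TM/\cW\) is an extension of one trivial bundle by another, so has degree zero.

\begin{lemma}\label{lemma:vanishing}
Every morphism from \(\cW\) to a neutral bundle vanishes.
\end{lemma}

\begin{proof}
Suppose that the image has rank \(k>0\), and let \(F\) be its saturation, so that \(\deg F\le0\). Choose \(k\) elements of \(\ft_1\) with generically independent images. The determinant of the resulting map \(\cO^k\to F\) vanishes on an effective divisor of degree \(\deg F\), which must be zero. So \(\cO^k\to F\) is an isomorphism outside codimension two. By Hartogs's theorem we get a nonzero morphism \(\cW\to\cO^k\), contradicting \(H^0(M,\cW^*)=0\).
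\end{proof}

\section{Cartan geometries}\label{section:cartan}

Suppose that a homotopy torus \(M\) has a holomorphic Cartan geometry \((P,\omega)\), with \(H\) connected, linear algebraic and acting algebraically on \(\fg\). Lemma~\ref{lemma:cartan.framing} and proposition~\ref{proposition:fibration} give a torus family \(f\colon M\to B\). If \(b=0\) or \(d=0\), then \(M\) is a complex torus. Suppose that \(b,d\ge1\). We will show that \(\cW=0\).

For an \(H\)-module \(U\), write \(U_P=P\times_HU\). The bundle \(E=\fg_P\) has the holomorphic connection \(\nabla u=du+[\omega,u]\), so is neutral, and \(\omega\) identifies \(TM\) with \(E/\fh_P\). Let \(E'\subset E\) be the preimage of \(\cW\). Since \(E/E'=TM/\cW\) has degree zero, both \(E'\) and \(E/E'\) are neutral.

\begin{lemma}\label{lemma:constant}
There is an \(H\)-submodule \(\fe\), with \(\fh\subset\fe\subset\fg\), such that \(E'=\fe_P\).
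\end{lemma}

\begin{proof}
The subbundle \(E'\) is given by subspaces \(\fe_p\subset\fg\) containing \(\fh\), for \(p\in P\), with \(\fe_{ph}=\Ad(h)^{-1}\fe_p\). By lemma~\ref{lemma:vanishing}, the second fundamental form \(\cW\to\Hom(E',E/E')\) vanishes. Take \(a\in\fe_p\) and a local section \(u\) of \(\fh_P\). The vector \(v=\omega_p^{-1}(a)\) projects into \(\cW\), so
\[
du(v)+[a,u(p)]\in\fe_p.
\]
As \(du(v)\in\fh\), this shows that \([\fh,\fe_p]\subset\fe_p\). Since \(H\) is connected, \(\fe_p\) is an \(H\)-submodule, and depends only on the image \(x\in M\) of \(p\). We obtain a holomorphic map \(g\colon x\mapsto\fe_x\) from \(M\) to a Grassmannian of \(\fg\).

The group \(H\) acts on \(\det(\fg/\fe_x)\) by an algebraic character. There are only countably many of these, so this one is independent of \(x\). Fixing \(x_0\in M\), we therefore have
\[
\det(E/E')\cong\det\bigl((\fg/\fe_{x_0})_P\bigr)\otimes g^*\cO(1),
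\]
where \(\cO(1)\) is the determinant of the universal quotient bundle. The left side has degree zero. The first factor on the right has degree \(\ge0\), being the determinant of a quotient of \(E\). The second has positive degree unless \(g\) is constant. So \(g\) is constant.
\end{proof}

\begin{lemma}\label{lemma:radical}
If a subspace \(\fk\subset\fg\) satisfies \([\fe,\fk]\subset\fk\), then \(\fk\) is an \(H\)-submodule and \(\fk_P\) has degree zero.
\end{lemma}

\begin{proof}
Let \(\cA\subset\End\fg\) be the unital associative algebra generated by \(\ad\fe\). It is \(H\)-invariant. Since \(\fh\subset\fe\) and \(H\) is connected, \(\cA\)-submodules of \(\fg\) are \(H\)-submodules, and \(\cA\)-linear maps between subquotients of \(\fg\) are \(H\)-equivariant.

The bundle \(\cA_P\) is the image of a finite sum of tensor powers of \(\fe_P\) in \(\End E\), so is neutral. The radical \(J\) of \(\cA\) is the kernel of the \(H\)-invariant bilinear form \((a,a')\mapsto\tr(aa')\). So \(J_P\) is the kernel of a morphism \(\cA_P\to\cA_P^*\) of constant rank, and is neutral. Hence so is the image \((J^i\fg)_P\) of \(J_P^{\otimes i}\otimes E\) in \(E\), and so is \((J^i\fg/J^{i+1}\fg)_P\).

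The \(\cA\)-module \(J^i\fg/J^{i+1}\fg\) is a direct sum of simple modules \(U\). Each \(U_P\) is a direct summand of a neutral bundle, so has degree zero. Since \(J\) is nilpotent, these \(U\) are all of the composition factors of the \(\cA\)-module \(\fg\). By the Jordan--H\"older theorem they include the composition factors of \(\fk\), and degree is additive.
\end{proof}

\begin{proposition}\label{proposition:flat}
The bundle \(\cW\) is zero.
\end{proposition}

\begin{proof}
Let \(\fk\) be the largest subspace of \(\fh\) satisfying \([\fe,\fk]\subset\fk\). By lemma~\ref{lemma:radical}, \((\fg/\fk)_P\) is neutral. We will lift the inclusion \(\cW\subset TM\) to a morphism \(\cW\to(\fg/\fk)_P\). By lemma~\ref{lemma:vanishing}, this proves the proposition.

Contraction with the curvature is a morphism \(\cW\to\Hom(TM,E)\subset\End E\). It vanishes, by lemma~\ref{lemma:vanishing}. Take \(\xi\in\ft_1\). By \eqref{equation:t}, \(\xi\) is the projection of some symmetry \(\eta\in\fs\). Since \(\xi\) is a section of \(\cW\), we have \(\iota_\eta\kappa=0\). So by \eqref{equation:killing}, the function \(u=\omega(\eta)\colon\tilde P\to\fg\) satisfies
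\begin{equation}\label{equation:parallel}
du=-[\omega,u].
\end{equation}

Suppose that \(\xi\) vanishes at a point of \(M\). Being a translation field on each fiber of \(f\), it vanishes on the whole fiber through that point. Let \(R\subset\tilde P\) be the preimage of this fiber, a closed submanifold. On \(R\), the function \(u\) takes values in \(\fh\). For \(a\in\fe\), the vector field \(\omega^{-1}(a)\) projects into \(\cW\subset\ker df\), so is tangent to \(R\). By \eqref{equation:parallel}, the derivative of \(u\) along it is \(-[a,u]\). The linear span of \(u(R)\) is therefore a subspace of \(\fh\) invariant under \(\ad\fe\). So \(u(R)\subset\fk\).

Taking \(\xi=0\), we see that the class of \(u\) modulo \(\fk\) depends only on \(\xi\), and not on the choice of \(\eta\). In particular it is \(\Lambda\)-invariant, and defines a holomorphic section of \((\fg/\fk)_P\) on \(M\). This section depends linearly on \(\xi\), projects to \(\xi\), and vanishes wherever \(\xi\) does. The resulting morphism \(\ft_1\otimes\cO\to(\fg/\fk)_P\) therefore factors through the surjection \(\ft_1\otimes\cO\to\cW\), and gives the required lift.
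\end{proof}

\begin{proof}[Proof of theorem~\ref{theorem:cartan}]
By lemma~\ref{lemma:cartan.framing}, a finite cover of \(M\), again a homotopy torus, has a Cartan geometry of the kind studied in this section. Either \(b=0\), or \(d=0\), or \(W\) is trivial by proposition~\ref{proposition:flat}. In each case this cover is a complex torus, using lemma~\ref{lemma:trivial}. So \(\tilde M=\C^n\), and \(\Lambda\) contains a lattice of translations. Every element of \(\Lambda\) commutes with this lattice. It therefore has periodic derivative, so is affine, and its linear part fixes the lattice. Hence \(\Lambda\) consists of translations.
\end{proof}

Theorem~\ref{theorem:cartan} reduces the study of Cartan geometries on real tori to complex tori. For algebraic models, Dumitrescu and McKay \cite{DM} considered the deformation space of \((X,G)\)-structures on a real torus, and the components of it which consist of translation invariant structures. For linear algebraic models there are no other components.

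\begin{corollary}
Suppose that a complex linear algebraic group \(G\) acts algebraically and transitively on \(X\). Every \((X,G)\)-structure on a closed manifold homotopy equivalent to a torus is a translation invariant structure on a complex torus.
\end{corollary}

\begin{proof}
The structure is holomorphic for a unique complex structure, which is that of a complex torus by theorem~\ref{theorem:cartan}. On a complex torus, holomorphic Cartan geometries with linear algebraic model are translation invariant \cite{BD}.
\end{proof}

\section{Conclusion}

On a real torus, holomorphic Cartan geometries exist only for the standard complex structures, and holomorphic rigid geometric structures exist exactly on the torus families. On a homotopy nilmanifold, a holomorphic Cartan geometry still gives the fibration of proposition~\ref{proposition:fibration}, after a finite cover. We conjecture that the complex structure of the whole manifold is then left invariant. Our proof does not give this. Lemma~\ref{lemma:gauduchon} uses the injectivity of \(f^*\) on cohomology, which already fails for primary Kodaira surfaces.

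\end{document}
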